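\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,mathrsfs}
\usepackage[all]{xy}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sHom}{\underline{Hom}}
\DeclareMathOperator{\cHom}{\mathscr{H}\!\mathit{om}}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\sCM}{\underline{CM}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\T}{\mathscr{T}}
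\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\La}{\Lambda}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\oG}{\overline{G}}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\Hmo}{\mathrm{Hmo}}
\newcommand{\lotimes}{\otimes^{\mathrm{L}}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Setup}[Thm]{Setting}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\title[A short proof of the Morita theorem for singularity categories]{A short proof of the Morita theorem\\ for singularity categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18G80, 18G35, 13C14, 16E45, 16G30}
\keywords{Singularity category, cluster category, complete resolution, Auslander-Reiten duality, dg orbit category}

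\begin{document}
\begin{abstract}
The Morita theorem of Hanihara and Iyama identifies the dg singularity category of a graded symmetric order, with its grading reduced modulo the Gorenstein parameter, with the dg cluster category of any generator of the graded singularity category. We give a short proof of this theorem in its general form.
The Auslander-Reiten duality of bimodules on which it rests is read off from the finitely supported maps between complete resolutions. These maps form an ideal which carries a trace and is quasi-isomorphic to a shift of the whole dg category. The dg orbit categories are then compared by an explicit roof of dg functors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Two families of Calabi-Yau triangulated categories occur throughout representation theory. One consists of the singularity categories $\sg R=\D^b(\md R)/\per R$ of Gorenstein isolated singularities \cite{Au,Bu}. The other consists of the cluster categories $\C_n(A)$, which arise from $\per A$ by making the autoequivalence $-\lotimes_ADA[-n]$ isomorphic to the identity \cite{BMRRT,Ke05,Am}. Equivalences between members of the two families were first found for particular quotient singularities \cite{KR,KMV,AIR}. Hanihara and Iyama \cite{HI} then showed that a tilting object in the \emph{graded} singularity category is enough to produce one. The purpose of this paper is to give a short proof of their theorem.

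\subsection{The main result}
We begin with its simplest case. The symbol $\natural$ denotes idempotent completion.

\begin{Thm}[{\cite{HI}, $\subset$\,\ref{tilting}}]\label{intro}
Let $R=k\oplus R_1\oplus R_2\oplus\cdots$ be a commutative Gorenstein ring of dimension $d$ which is regular away from $R_{>0}$ and has Gorenstein parameter $p\neq0$. If $A$ is the endomorphism algebra of a tilting object of $\sg^\Z R$, then the following diagram commutes for suitable vertical equivalences, and it lifts to the dg enhancements.
\[ \xymatrix@R=5mm{
\per A\ar[r]\ar[d]^-\simeq&\C_{d-1}(A)\ar[r]\ar[d]^-\simeq&\C_{d-1}^{(1/p)}(A)\ar[d]^-\simeq\\
\sg^\Z R\ar[r]&(\sg^{\Z/p\Z}R)^\natural\ar[r]&(\sg R)^\natural } \]
\end{Thm}

We prove the general form, Theorem \ref{main}, which comprises \cite[Theorems 4.2 and 4.3]{HI}. It allows a noncommutative symmetric order $\La$, any abelian grading group $G$, any singular locus, and any generating dg subcategory $\A$ in place of the tilting object. Its dg statements are those of \cite{HI}. The idempotent completions are not displayed in the triangulated diagrams of \cite{HI}, but they appear when one takes perfect derived categories, and Example \ref{karoubi} shows that they cannot be omitted.

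\subsection{The proof}
Let $\cS$ be the dg enhancement of the graded singularity category. As in \cite{HI}, three things have to be shown:
\begin{enumerate}
\item[(a)] the bimodule $D\cS[1-d]$ is given by the degree shift $(-p)$;
\item[(b)] the orbit category of $\A$ by this bimodule is Morita equivalent to the orbit category $\cS/(p)$;
\item[(c)] $\cS/(p)$ is Morita equivalent to the $G/(p)$-graded dg singularity category.
\end{enumerate}

The main simplification is in (a). The proof in \cite{HI} starts from the bimodule triangle of a dg quotient, compares it with its $R$-dual, descends the resulting isomorphism along a localization of enveloping categories, and passes from $R$ to $k$ by graded Matlis theory. We work instead in the dg category $\T$ of acyclic complexes of projectives. The maps vanishing far to the left and the maps vanishing far to the right form two \emph{acyclic} ideals whose sum is $\T$. Their intersection $\F$, the ideal of finitely supported maps, therefore satisfies
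\[ \T\simeq\F[1]. \]
A finitely supported map has a trace, and the trace pairing identifies $D\F$ with a Hom complex, because a product is dual to a direct sum. A \v{C}ech complex supplies the shift by $d$. Every map in this argument is a morphism of dg bimodules by construction, so no cones have to be compared.

For (b), \cite{HI} develops a Morita theory of Adams graded dg categories and constructs a bimodule between the two orbit categories. We use the dg category of cofibrant resolutions of objects of $\cS$. It has an endofunctor commuting strictly with both given ones, so a roof of dg functors comes from the mere functoriality of the orbit construction. Step (c) follows the idea of \cite{KMV,HI}, and comes down to a leading term argument.

The proof uses no result of \cite{HI}. Besides basic commutative and homological algebra, it needs only Buchweitz's theorem, Drinfeld's construction of the dg quotient, and the local cohomology of a Cohen-Macaulay module. We prove the duality in the form that the Morita theorem requires, and do not treat the $R$-linear duality of \cite{HI}.

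\subsection{Earlier work}
The use of two ideals, their sum and their intersection is borrowed from Tate's construction of residues \cite{Ta}. Dividing by bounded maps is Vogel's description of Tate cohomology \cite{Go,AV}, and the trace pairing is the familiar one for perfect complexes, cf.\ \cite{Hap}. Murfet \cite{Mu} used complete resolutions and residues to make Auslander's duality explicit in the triangulated setting. Hanihara and Liu \cite{HL} refine the ungraded duality of \cite{HI} to a right Calabi-Yau structure by means of the Hochschild homology of dg quotients.

The invariance of dg orbit categories expressed by (b) goes back to Keller \cite[Section 9]{Ke05}, and is treated in detail by Fan, Keller and Qiu \cite{FKQ} through a universal property. Our auxiliary category is a variant of Drinfeld's category of morphisms \cite{Dr}, and a similar one occurs in \cite{FKQ}. The gradability of simple modules in (c) is due to Gordon and Green \cite{GG} for Artin algebras. Realizations by cluster categories of a different kind, starting from cluster tilting objects, are given in \cite{HL,To}.

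\section{Preliminaries}

\subsection{Dg orbit categories and cluster categories}
We work over a field $k$, with right modules. We write $D$ for the $k$-dual, which for a graded module means $(DM)_g=\Hom_k(M_{-g},k)$. A bimodule $V(A,B)$ over a dg category $\A$ is contravariant in $A$ and covariant in $B$, and $D\A$ is the bimodule $(A,B)\mapsto D\A(B,A)$.

A dg functor is \emph{quasi-fully faithful} if it induces quasi-isomorphisms of morphism complexes. It is a \emph{Morita functor} if moreover its image generates the perfect derived category of the target as a thick subcategory, or equivalently if it induces an equivalence of derived categories \cite{Ke94}. Inverting Morita functors gives the category $\Hmo$. We call $\A$ \emph{component-wise proper} if all $H^i\A(A,B)$ are finite dimensional, and then \emph{Gorenstein} if the modules $D\A(A,-)$ generate the same thick subcategory of $\D(\A)$ as the modules $\A(-,A)$.

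Let $F$ be a dg endofunctor of a dg category $\M$. The \emph{dg orbit category} $\M/F$ \cite{Ke05} has the objects of $\M$ and the morphism complexes
\begin{equation}\label{orbit}
(\M/F)(X,Y)=\bigoplus_{i\in\Z}\colim_{m\gg0}\M(F^{m+i}X,F^mY),
\end{equation}
with transition maps given by $F$. It is $\Z$-graded by $i$ and receives a dg functor from $\M$. If $F$ is an automorphism, then the $i$-th summand is $\M(X,F^{-i}Y)$. Keeping only the degrees divisible by $p$ gives the \emph{Veronese subcategory} $(\M/F)^{(p)}$.

For a cofibrant $\A$-bimodule $V$, take for $\M$ the cofibrant $\A$-modules and for $F$ the functor $-\otimes_\A V$. Then $\A/V$ is the full subcategory of $\M/F$ on the representable modules. Other bimodules are first resolved. The \emph{$n$-cluster category} of a Gorenstein dg category $\A$ is
\[ \C_n(\A)=\per\bG_n(\A),\qquad\text{where }\ \bG_n(\A)=\A/D\A[-n]. \]
Given an invertible bimodule $V$ with $V^{\lotimes_\A p}\simeq D\A[-n]$ for some $p\neq0$, one puts $\bG_n^{(1/p)}(\A)=\A/V$ and $\C_n^{(1/p)}(\A)=\per(\A/V)$. The functor $\bG_n(\A)\to\bG_n^{(1/p)}(\A)$ is the inclusion of $(\A/V)^{(p)}$. For $p>0$ this subcategory equals $\A/V^{\otimes p}$ by cofinality. For $p<0$ its identification with $\bG_n(\A)$ will be part of our proof.

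\subsection{Graded orders and their singularity categories}
The hypotheses are those of \cite[Section 4]{HI}, and they remain in force for the rest of the paper.

\begin{Setup}\label{setup}
\begin{enumerate}
\item[(I)] $G$ is an abelian group, and $R$ is a commutative Noetherian $G$-graded Gorenstein $k$-algebra with $\dim_kR_0<\infty$.
\item[(II)] $R$ has a unique maximal homogeneous ideal $\m$, and $R/\m$ is a field. We fix homogeneous generators $r_1,\dots,r_s$ of $\m$.
\item[(III)] $\La\neq0$ is a $G$-graded $R$-algebra which is a \emph{symmetric order}: it is a maximal Cohen-Macaulay $R$-module, and $\Hom_R(\La,R)\simeq\La$ as ungraded bimodules.
\item[(IV)] $\La$ has \emph{Gorenstein parameter} $p\in G$: we have $D\RHom_\La(M,\La)\simeq M(-p)[d]$ naturally in the $G$-graded $\La$-modules $M$ of finite length.
\end{enumerate}
\end{Setup}

In (IV), $d$ is the graded dimension of $R$. We only use that $d$ is an integer for which (IV) holds, and will see in Lemma \ref{local} that it is then the height of $\m$.

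\begin{Lem}\label{basic}
\begin{enumerate}
\item For $M\in\md^GR$ and $g\in G$, we have $\dim_kM_g<\infty$ and $(\m^nM)_g=0$ for $n\gg0$.
\item The field $R/\m$ is concentrated in degrees of finite order, and $R$ has finite Krull dimension.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Finitely many elements of $M_g$ generate the submodule $RM_g$, and they generate $M_g$ over $R_0$. The graded module $M'=\bigcap_n\m^nM$ satisfies $\m M'=M'$ by Artin-Rees, so it is zero by the graded Nakayama lemma.

(2) Suppose $0\neq u\in(R/\m)_g$ with $g$ of infinite order, and choose a homomorphism $\phi\colon G\to\mathbb{Q}$ with $\phi(g)=1$. The highest and lowest terms with respect to $\phi$ show that $1+u$ has no inverse, which is absurd. Hence the subring $R'\subset R$ spanned by the degrees of finite order maps onto $R/\m$. It follows that $R=R'[r_1,\dots,r_s]+\m^n$ for all $n$, so $R=R'[r_1,\dots,r_s]$ by (1). This ring is integral over $R_0[r_1,\dots,r_s]$.
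\end{proof}

By (1) the injective graded module $DR$ is $\m$-torsion. Its socle is $D(R/\m)\simeq R/\m$, so $D$ is the graded Matlis dual, in terms of which (IV) is phrased in \cite{HI}.

Let $\oG$ be a quotient of $G$, and let $\La'=U^{-1}\La$ for a multiplicative set $U$ of $\oG$-homogeneous elements of $R$. A proper $\oG$-homogeneous ideal $\p$ is \emph{$\oG$-prime} if the $\oG$-homogeneous elements outside $\p$ form a multiplicative set. Inverting this set gives the algebra $\La_{\p,\oG}$. We put
\[ \sg^{\oG}\La'=\D^b(\md^{\oG}\La')/\per^{\oG}\La',\qquad \Sing_R^{\oG}\La=\{\p\text{ $\oG$-prime}\mid\sg^{\oG}\La_{\p,\oG}\neq0\}, \]
and omit $\oG$ when it is trivial.

By (III) we have $\RHom_\La(-,\La)\simeq\RHom_R(-,R)$ on both sides, so $\La$ and $\La'$ are Iwanaga-Gorenstein. Buchweitz's theorem \cite[Theorem 4.4.1]{Bu}, which holds equally for graded modules, then says the following. Acyclic complexes over $\proj^{\oG}\La'$ stay acyclic under $\Hom_{\La'}(-,\La')$, and the brutal truncation $X\mapsto X^{\leq0}$ and the inclusion of Cohen-Macaulay modules give triangle equivalences
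\[ \K_{\mathrm{ac}}(\proj^{\oG}\La')\xrightarrow{\ \simeq\ }\sg^{\oG}\La'\xleftarrow{\ \simeq\ }\sCM^{\oG}\La'. \]
Thus every object is represented by a Cohen-Macaulay module, and for such modules $X,Y$ over $\La$ we have
\begin{equation}\label{stable}
\textstyle\bigoplus_{g\in\oG}\Hom_{\sg^{\oG}\La}(X,Y(g))=\sHom_\La(X,Y).
\end{equation}
This is a finitely generated graded $R$-module, whose formation commutes with localization and with reducing the grading.

Let $\sg_\m^{\oG}\La'$ be the thick subcategory generated by the modules annihilated by $\m$. For $\La$ with its $G$-grading, and for $\La_{\m,\oG}$, it is by Nakayama's lemma the thick subcategory generated by the graded modules of finite length. In these two cases we write $\sg_0$ for $\sg_\m$, as in \cite{HI}. The next fact is well known, cf.\ \cite{Sch,KMV,Or}.

\begin{Lem}\label{torsion}
A $\oG$-graded Cohen-Macaulay $\La$-module $X$ lies in $\sg_\m^{\oG}\La$ if and only if a power of $\m$ annihilates $\sHom_\La(X,X)$.
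\end{Lem}
\begin{proof}
The objects $X$ for which one power of $\m$ annihilates \eqref{stable} for all $Y$ form a thick subcategory, which contains the modules annihilated by $\m$. Conversely, suppose that $r_1^n,\dots,r_s^n$ act as zero on $X$ in $\sg^{\oG}\La$. Taking their cones one after another, we see that $X$ is a direct summand of its tensor product with the Koszul complex on these elements. The cohomology of this tensor product is annihilated by a power of $\m$.
\end{proof}

The canonical enhancement $\sg_\dg^{\oG}\La'$ is the dg quotient of $\C^{-,b}_\dg(\proj^{\oG}\La')$ by $\C^b_\dg(\proj^{\oG}\La')$. We use Drinfeld's model, which freely adjoins an endomorphism $\varepsilon_P$ of degree $-1$ with $\partial\varepsilon_P=1_P$ for each bounded complex $P$. It is pretriangulated, and its $H^0$ is the Verdier quotient \cite[Section 3]{Dr}. We represent a graded projective module by a list of degrees and an idempotent matrix. Then degree shifts are strict automorphisms, localization and reduction of the grading are strictly functorial, and reduction modulo $g$ does not distinguish $X(g)$ from $X$. The full dg subcategories corresponding to $\sg_\m$ and $\sg_0$ are denoted by $\sg_{\m,\dg}$ and $\sg_{0,\dg}$.

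\section{A roof between dg orbit categories}

This section shows that an orbit category can be computed on any set of generators.

\begin{Thm}\label{roof}
Let $\cS$ be a pretriangulated dg category with a dg endofunctor $\sigma$, and let $j\colon\A\to\cS$ be a quasi-fully faithful dg functor whose image generates $H^0\cS$ as a thick subcategory. Let $V$ be a cofibrant bimodule isomorphic to $\cS(j-,\sigma j-)$ in $\D(\A^e)$. Then there is a commutative diagram of dg functors
\[ \xymatrix@R=5mm{
\A\ar[d]&\A\ar@{=}[l]\ar[d]\ar[r]^-j&\cS\ar[d]\\
\A/V&\B\ar[l]\ar[r]&\cS/\sigma } \]
whose lower row consists of $\Z$-graded dg categories and degree preserving Morita functors.
\end{Thm}

Since $V$ is cofibrant, there is a quasi-isomorphism of bimodules $\theta\colon V\to\cS(j-,\sigma j-)$, and $F=-\otimes_\A V$ preserves cofibrant modules and quasi-isomorphisms. For $X\in\cS$, consider the $\A$-module $hX=\cS(j-,X)$ and the natural map
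\[ \mu_X\colon FhX\to h\sigma X,\qquad f\otimes v\mapsto\sigma(f)\circ\theta(v). \]

\begin{Lem}\label{devissage}
The maps $\cS(X,Y)\to\RHom_\A(hX,hY)$ and $\mu_X$ are quasi-isomorphisms for all $X,Y\in\cS$.
\end{Lem}
\begin{proof}
For $X=jA$ we have $hX\simeq\A(-,A)$, so the first claim is Yoneda's lemma and the second is the choice of $\theta$. The objects $X$ for which the claims hold for all $Y$ form a thick subcategory.
\end{proof}

\begin{proof}[Proof of Theorem \ref{roof}]
Let $\M$ be the dg category of cofibrant $\A$-modules. Define a dg category $\E$ whose objects are the triples $(L,X,u)$ with $L\in\M$, $X\in\cS$ and $u\colon L\to hX$ a quasi-isomorphism. A morphism $(L,X,u)\to(L',X',u')$ of degree $n$ is a triple
\[ (f,g,t)\in\M(L,L')^n\oplus\cS(X,X')^n\oplus\cHom_\A(L,hX')^{n-1}, \]
and the differential and composition are
\begin{align*}
\partial(f,g,t)&=(\partial f,\ \partial g,\ u'f-h(g)u-\partial t),\\
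(f',g',t')(f,g,t)&=(f'f,\ g'g,\ t'f+(-1)^{|g'|}h(g')t).
\end{align*}
The projections $\M\leftarrow\E\to\cS$ are surjective on morphism complexes. Up to shift, their kernels are the cones of
\[ \cS(X,X')\xrightarrow{\ g\mapsto h(g)u\ }\cHom_\A(L,hX')\qquad\text{and}\qquad\M(L,L')\xrightarrow{\ f\mapsto u'f\ }\cHom_\A(L,hX'). \]
The first map is a quasi-isomorphism by Lemma \ref{devissage}, and the second is one because $L$ is cofibrant. So both projections are quasi-fully faithful.

As $\mu$ is a natural quasi-isomorphism, the formulas
\[ \Phi(L,X,u)=(FL,\ \sigma X,\ \mu_X\circ Fu),\qquad\Phi(f,g,t)=(Ff,\ \sigma g,\ \mu_{X'}\circ Ft) \]
define a dg endofunctor of $\E$, which the projections take strictly to $F$ and to $\sigma$. We obtain graded dg functors
\[ \M/F\longleftarrow\E/\Phi\longrightarrow\cS/\sigma. \]
They are quasi-fully faithful by \eqref{orbit}, since direct sums and filtered colimits are exact.

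Finally, $A\mapsto(\A(-,A),jA,j)$ and $g\mapsto(g,jg,0)$ define a dg functor $\A\to\E$ lifting both the Yoneda functor and $j$. Let $\B\subset\E/\Phi$ be the full subcategory on its objects. Then $\B\to\A/V$ is bijective on objects, and the image of $\B\to\cS/\sigma$ generates because $j\A$ generates $H^0\cS$.
\end{proof}

In particular, $\A/V$ does not depend on the choices made.

\begin{Cor}\label{invariance}
Let $\A'\to\A$ be a quasi-equivalence, $V$ a cofibrant invertible $\A$-bimodule, and $V'$ any cofibrant resolution of its restriction to $\A'$. Then $\A'/V'\simeq\A/V$ in $\Hmo$, compatibly with $\A'\to\A$.
\end{Cor}
\begin{proof}
Apply Theorem \ref{roof} to the dg category $\cS$ of cofibrant perfect $\A$-modules, to $\sigma=-\otimes_\A V$, and to $j\colon\A'\to\A\subset\cS$. The inclusion $\A/V\subset\cS/\sigma$ is a Morita functor.
\end{proof}

\section{Auslander-Reiten duality from finitely supported maps}

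We now identify the Serre bimodule of $\cS=\sg_{0,\dg}^G\La$. Here $p$ may have any order.

\begin{Thm}[{Enhanced Auslander-Reiten duality, cf.\ \cite[Section 3]{HI}}]\label{duality}
The bimodules $\cS(X,Y(-p))$ and $D\cS(Y,X)[1-d]$ are isomorphic in $\D(\cS^e)$.
\end{Thm}

Put $\cP=\proj^G\La$. Throughout this section $\Hom$ means graded maps of degree zero, and $\cHom(X,Y)^n=\prod_i\Hom(X^i,Y^{i+n})$.

\subsection{Three ideals}
Let $\K$ be the dg category of all complexes over $\cP$, and $\T\subset\K$ that of acyclic complexes. For a homogeneous morphism $f$ of $\K$, let $f^i$ be its component with source in degree $i$. We have the two-sided dg ideals
\[ \I^+=\{f\mid f^i=0\text{ for }i\ll0\},\qquad\I^-=\{f\mid f^i=0\text{ for }i\gg0\},\qquad\F=\I^+\cap\I^-. \]

\begin{Lem}\label{ideals}
For $X,Y\in\T$ the complexes $\I^+(X,Y)$ and $\I^-(X,Y)$ are acyclic. Consequently $\T\simeq\F[1]$ in $\D(\T^e)$.
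\end{Lem}
\begin{proof}
The complex $\I^-(X,Y)$ is the increasing union of the subcomplexes $\cHom(X^{\leq m},Y)$. These are acyclic, since $X^{\leq m}$ is a bounded above complex of projectives and $Y$ is acyclic. The duality $\Hom_\La(-,\La)$ preserves acyclicity and exchanges $\I^+$ with $\I^-$, so $\I^+(X,Y)$ is acyclic too. Now use the exact sequence of $\T$-bimodules
\[ 0\longrightarrow\F\longrightarrow\I^+\oplus\I^-\longrightarrow\T\longrightarrow0.\qedhere \]
\end{proof}

The same lemma gives the standard fact that $\T$ is a model of the dg singularity category.

\begin{Lem}\label{model}
The dg categories $\sg_\dg^G\La$ and $\T$ are connected by quasi-equivalences which commute with degree shifts and induce Buchweitz's equivalence.
\end{Lem}
\begin{proof}
Bounded complexes are zero objects of $\K/\I^+$. Sending each $\varepsilon_P$ to zero therefore gives a dg functor $\pi\colon\sg_\dg^G\La\to\K/\I^+$. The functor $\pi'\colon\T\to\K/\I^+$ is quasi-fully faithful by Lemma \ref{ideals}. For $X\in\T$ the projection $X\to X^{\leq0}$ becomes invertible modulo $\I^+$, so $H^0\pi'$ is isomorphic to Buchweitz's equivalence followed by $H^0\pi$. Hence $\pi$ is also quasi-fully faithful, with the same essential image as $\pi'$. Both functors commute with degree shifts.
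\end{proof}

\subsection{The trace}
Let $C=\La\otimes_R\bigotimes_{i=1}^s(R\to R_{r_i})$ be the \v{C}ech complex. It is a bounded complex of graded $\La$-bimodules which computes the local cohomology $H^*_\m(\La)$. The kernel of the projection $C\to\La$ has as its terms finite direct sums of bimodules $\La_r$, with $r\in\m$ homogeneous. For $P\in\cP$ we put
\[ NP=P(-p)\otimes_\La H^d_\m(\La). \]
The following form of local duality says that $N$ is the Nakayama functor.

\begin{Lem}\label{local}
The cohomology of $C$ is concentrated in degree $d$. There are isomorphisms
\[ \Hom(Q,NP)\simeq D\Hom(P,Q), \]
natural in $P,Q\in\cP$.
\end{Lem}
\begin{proof}
The cohomology of $C$ is $\m$-torsion, so it is unchanged by localization at $\m$. As $\La_\m$ is maximal Cohen-Macaulay, it is nonzero exactly in the degree $e=\dim R_\m$ \cite[3.5.7]{BH}. Let $M\in\md^G\La$ have finite length, and take $\Ext$ in $\Mod^G\La$. A homogeneous $r\in\m$ acts nilpotently on $M$ and invertibly on $P_r$, so $\Ext^*(M,P_r)=0$. Therefore $C\to\La$ induces natural isomorphisms
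\[ \Hom(M,P\otimes_\La H^e_\m(\La))\simeq\Ext^e(M,P). \]
The left side is nonzero if $P=\La$ and $0\neq M\subset H^e_\m(\La)$, so $e=d$ by (IV). By (IV) again, the graded left module $\Ext_\La^d(M,\La)(-p)$ is naturally isomorphic to $DM$. Thus
\[ \Hom(M,NP)\simeq\Ext^d(M,P(-p))\simeq(P\otimes_\La DM)_0\simeq D\Hom(P,M). \]
Take $M=Q/\m^nQ$ and pass to the colimit over $n$. The left side becomes $\Hom(Q,NP)$ because $NP$ is $\m$-torsion. The right side equals $D\Hom(P,Q)$ for $n\gg0$ by Lemma \ref{basic}(1).
\end{proof}

\begin{Lem}\label{trace}
There is an isomorphism of dg $\K$-bimodules $\cHom(X,NY)\simeq D\F(Y,X)$.
\end{Lem}
\begin{proof}
Evaluation at $1_P$ in Lemma \ref{local} defines linear forms $t_P$ on $\Hom(P,NP)$. By naturality, the isomorphism of that lemma comes from the pairing
\[ (b,a)\mapsto t_P(ba)=t_Q(N(a)b)\qquad(a\colon P\to Q,\ b\colon Q\to NP). \]
For a finitely supported $c\in\cHom(Y,NY)$, put $t_Y(c)=\sum_i(-1)^it_{Y^i}(c^i)$ if $c$ has degree zero, and $t_Y(c)=0$ if it has another degree. Then
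\[ t_Y(ba)=(-1)^{|a||b|}t_X(N(a)b) \]
for homogeneous $a\in\cHom(Y,X)$ and $b\in\cHom(X,NY)$, provided one of them is finitely supported. Taking for $a$ the differential of $Y$ shows that $t_Y$ vanishes on boundaries of finitely supported maps. These two properties say that $b\mapsto t_Y(b\circ-)$ is a morphism of dg bimodules $\cHom(X,NY)\to D\F(Y,X)$. In degree $n$ it is, up to signs, the isomorphism
\[ \textstyle\prod_i\Hom(X^i,NY^{i+n})\simeq D\bigl(\bigoplus_i\Hom(Y^{i+n},X^i)\bigr).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{duality}]
By Lemma \ref{model} we may replace $\cS$ by the corresponding full subcategory $\T_0\subset\T$. For a bounded complex $W$ of graded $\La$-bimodules, consider the dg $\T_0$-bimodule
\[ \Theta(W)\colon(X,Y)\mapsto\cHom(X,Y(-p)\otimes_\La W). \]
The functor $\Theta$ is exact, since $X$ and $Y$ have projective terms and products are exact. As it also commutes with cones, it preserves quasi-isomorphisms of bounded complexes.

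Let $r\in\m$ be homogeneous and $X\in\T_0$. By Lemma \ref{torsion}, a power of $r$ is null-homotopic on $X$. Precomposition with this power is then both null-homotopic and bijective on the complexes $\Theta(\La_r)(X,Y)$, so these are acyclic. Hence $\Theta(C)\to\Theta(\La)$ is a quasi-isomorphism. By Lemma \ref{local} we have quasi-isomorphisms $C\leftarrow\tau^{\leq d}C\to H^d_\m(\La)[-d]$. Together with Lemmas \ref{trace} and \ref{ideals}, this gives in $\D(\T_0^e)$
\[ \T_0(X,Y(-p))\simeq\cHom(X,NY)[-d]\simeq D\F(Y,X)[-d]\simeq D\T_0(Y,X)[1-d].\qedhere \]
\end{proof}

\section{Singularity categories as cluster categories}

\subsection{The Morita theorem}
We can now state the theorem of Hanihara and Iyama in full.

\begin{Thm}\label{main}
In Setting \ref{setup}, suppose that $p$ has infinite order. Let $\A\subset\sg_{0,\dg}^G\La$ be a full dg subcategory which generates $\sg_0^G\La$ as a thick subcategory.
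\begin{enumerate}
\item $\A$ is component-wise proper and Gorenstein.
\item There is a commutative diagram in $\Hmo$ whose vertical maps are isomorphisms:
\[ \xymatrix@R=5mm{
\A\ar[r]\ar[d]^-\simeq&\bG_{d-1}(\A)\ar[d]^-\simeq\\
\sg_{0,\dg}^G\La\ar[r]&\sg_{0,\dg}^{G/(p)}\La_{\m,G/(p)}. } \]
\item Let $G=\Z$. The bimodule $V(A,B)=(\sg_{0,\dg}^\Z\La)(A,B(-1))$ is invertible and satisfies $V^{\lotimes_\A p}\simeq D\A[1-d]$ in $\D(\A^e)$. With $\bG_{d-1}^{(1/p)}(\A)=\A/V$, the diagram extends to
\[ \xymatrix@R=5mm{
\A\ar[r]\ar[d]^-\simeq&\bG_{d-1}(\A)\ar[r]\ar[d]^-\simeq&\bG_{d-1}^{(1/p)}(\A)\ar[d]^-\simeq\\
\sg_{0,\dg}^\Z\La\ar[r]&\sg_{0,\dg}^{\Z/p\Z}\La_{\m,\Z/p\Z}\ar[r]&\sg_{0,\dg}\La_\m. } \]
\item If $\Sing_R^{G/(p)}\La\subset\{\m\}$, then the lower row in {\rm(2)} can be replaced by $\sg_\dg^G\La\to\sg_\dg^{G/(p)}\La$. If $G=\Z$ and $\Sing_R\La\subset\{\m\}$, then the lower row in {\rm(3)} can be replaced by $\sg_\dg^\Z\La\to\sg_\dg^{\Z/p\Z}\La\to\sg_\dg\La$.
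\end{enumerate}
\end{Thm}

Applying $\per$ gives the triangulated diagrams. Their upper rows are formed by $\per\A$, $\C_{d-1}(\A)$ and $\C_{d-1}^{(1/p)}(\A)$, and their lower rows by the idempotent completions of the singularity categories. The first column needs no completion, since $\md^G\La$ is Hom-finite and so $\sCM^G\La$ is Krull-Schmidt.

\begin{Cor}\label{tilting}
If $\sg_0^G\La$ has a tilting subcategory, then Theorem \ref{main} holds with this $k$-linear category in place of $\A$. In particular, Theorem \ref{intro} holds.
\end{Cor}
\begin{proof}
Let $\A$ be the full dg subcategory on the objects of the tilting subcategory. Then $H^0\A\leftarrow\tau^{\leq0}\A\to\A$ are quasi-equivalences, and Corollary \ref{invariance} applies.
\end{proof}

The other columns do need the completion. This phenomenon is governed by negative $K$-theory \cite{Or,PS}, and it already occurs for a classical example.

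\begin{Ex}\label{karoubi}
Let $R=\mathbb{C}[x,y,z]/(x^2+y^3+z^7)$, with $x,y,z$ of degrees $21,14,6$. Then $d=2$ and $p=-1$. The ring $R_\m$ is factorial \cite{Sa}, whereas its completion $\widehat{R}$ is not \cite{Br}. A non-free reflexive $\widehat{R}$-module of rank one is Cohen-Macaulay and has a nonzero divisor class, so it is not stably isomorphic to a module extended from $R_\m$. However, $\sCM R_\m\to\sCM\widehat{R}$ is an equivalence up to direct summands \cite[Appendix A]{KMV}. Thus $\sg R_\m$ is not idempotent complete, and neither is $\sg R$, which by Theorem \ref{main} is a dense subcategory of it. So neither is equivalent to a perfect derived category such as $\C_1(\A)$.
\end{Ex}

\subsection{Proof of the Morita theorem}
It remains to carry out step (c) of the introduction. Put $\cS=\sg_{0,\dg}^G\La$. Let $q\in G$ have infinite order, let $\oG=G/(q)$, and write $\cS/(q)$ for the orbit category of $\cS$ by the automorphism $(-q)$. Its morphism complexes are $\bigoplus_{n\in\Z}\cS(X,Y(nq))$.

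\begin{Prop}\label{reduce}
Let $U$ be a multiplicative set of $\oG$-homogeneous elements of $R\setminus\m$. Reducing the grading and inverting $U$ gives a Morita functor $\cS/(q)\to\sg_{\m,\dg}^{\oG}U^{-1}\La$.
\end{Prop}
\begin{proof}
The functor $\cS\to\sg_{\m,\dg}^{\oG}U^{-1}\La$ is strictly invariant under $(q)$, so it extends to $\cS/(q)$. Represent $X,Y\in\cS$ by Cohen-Macaulay modules and put $E=\sHom_\La(X,Y)$. By \eqref{stable}, the map induced on $H^0$ is the part of $\oG$-degree zero of $E\to U^{-1}E$. This map is bijective, since a power of the maximal ideal $\m$ annihilates $E$ by Lemma \ref{torsion}. Replacing $Y$ by its suspensions, we see that the functor is quasi-fully faithful.

The target is generated by the simple $\oG$-graded modules over $B=\La/\m\La$, which is a finite dimensional algebra over the field $R/\m$. We show that they all come from $G$-graded modules. Each is a quotient of some $B(g)$ with $g\in G$, and $B(g)$ has a $G$-graded composition series. By the Jordan-H\"older theorem, it is enough to prove that a simple $G$-graded $B$-module $S$ remains simple as a $\oG$-graded module.

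Choose a homomorphism $\phi\colon G\to\mathbb{Q}$ with $\phi(q)=1$. By Lemma \ref{basic}(2), the components of $S$ for the induced $\mathbb{Q}$-grading are vector spaces over $R/\m$, so only finitely many are nonzero. Let $S'\subset S$ be a nonzero $\oG$-graded submodule. Its leading terms
\[ S''_g=\{x\in S_g\mid x\in S'+\textstyle\sum_{n>0}S_{g-nq}\}\qquad(g\in G) \]
form a nonzero $G$-graded submodule, which must be $S$. Thus $S_g\subset S'+\sum_{n>0}S_{g-nq}$ for all $g$, and induction on $\phi(g)$ gives $S'=S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $g\in G$, let $V_g$ be the $\A$-bimodule $\cS(A,B(-g))$. Restricting Theorem \ref{duality} to $\A$ gives
\begin{equation}\label{serre}
V_p\simeq D\A[1-d]\quad\text{in }\D(\A^e).
\end{equation}

(1) Component-wise properness follows from \eqref{stable} and Lemma \ref{basic}(1). By \eqref{serre}, the module $D\A(A,-)$ is the image of $A(-p)[d-1]$ under the triangle functor $h\colon H^0\cS\to\per\A$. Since $(-p)$ is an automorphism, these objects generate $H^0\cS$, and so their images generate $\per\A$.

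(2) By \eqref{serre}, Theorem \ref{roof} applies to $\sigma=(-p)$ and to any cofibrant resolution of $D\A[1-d]$. Combining it with Proposition \ref{reduce} for $q=p$, we get Morita functors
\[ \bG_{d-1}(\A)\longleftarrow\B\longrightarrow\cS/(p)\longrightarrow\sg_{0,\dg}^{G/(p)}\La_{\m,G/(p)}, \]
all compatible with the functors from $\A$.

(3) Lemma \ref{devissage} for $\sigma=(-n)$ gives $V_m\lotimes_\A V_n\simeq V_{m+n}$ in $\D(\A^e)$ for all $m,n\in\Z$. Hence $V=V_1$ is invertible, and $V^{\lotimes_\A p}\simeq V_p\simeq D\A[1-d]$. Resolve $V$, and let $\A/V\leftarrow\B\to\cS/(1)$ be the roof of Theorem \ref{roof} for $\sigma=(-1)$. It is graded, so it restricts to Veronese subcategories, and $(\cS/(1))^{(p)}=\cS/(p)$. We obtain a commutative diagram of dg functors
\[ \xymatrix@R=5mm{
\A\ar[r]&(\A/V)^{(p)}\ar[r]&\A/V\\
\A\ar@{=}[u]\ar[r]\ar[d]&\B^{(p)}\ar[r]\ar[u]\ar[d]&\B\ar[u]\ar[d]\\
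\cS\ar[r]\ar@{=}[d]&\cS/(p)\ar[r]\ar[d]&\cS/(1)\ar[d]\\
\sg_{0,\dg}^\Z\La\ar[r]&\sg_{0,\dg}^{\Z/p\Z}\La_{\m,\Z/p\Z}\ar[r]&\sg_{0,\dg}\La_\m. } \]
The upper two rows of vertical functors are quasi-fully faithful, and their images generate because they contain the objects of $\A$. The lowest ones are Morita functors by Proposition \ref{reduce} for $q=p$ and $q=1$. For $p>0$ the category $(\A/V)^{(p)}=\A/V^{\otimes p}$ is $\bG_{d-1}(\A)$, computed with the resolution $V^{\otimes p}$. For either sign of $p$, the middle column and the roof in (2) identify $(\A/V)^{(p)}$ with $\bG_{d-1}(\A)$, compatibly with the functors from $\A$. This gives the required diagram.

(4) Let $\oG$ be $G/(p)$ in the first case and $0$ in the second. Let $X$ be a $\oG$-graded Cohen-Macaulay $\La$-module, $E=\sHom_\La(X,X)$, and $\q$ a prime ideal containing the annihilator of $E$. The $\oG$-homogeneous elements of $\q$ generate a $\oG$-prime $\p$ which still contains this annihilator. Then $E_{\p,\oG}\neq0$, so $\p\in\Sing_R^{\oG}\La$ and therefore $\p=\q=\m$. Thus a power of $\m$ annihilates $E$. This applies in particular when $X$ has a finer grading. By Lemma \ref{torsion}, $\sg_\m\La=\sg\La$ holds for each of the gradings in the statement. Now repeat the proofs of (2) and (3) with $U=\{1\}$ in Proposition \ref{reduce}.
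\end{proof}

\end{document}
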